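\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\HT}{\mathrm{H10}}
\newcommand{\St}{\mathrm{St}}

\begin{document}
\title{On the Complexity of Two-Variable Logics\\ with Generalized Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the finite satisfiability problems of all extensions of
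two-variable logic by finitely many Presburger-definable quantifiers.
With equality, the problem is decidable exactly when the quantifiers
are ultimately periodic, and this criterion holds for a much larger
class of quantifiers. Without equality, there is one further decidable
family, and every other case is equivalent to Hilbert's tenth problem,
over either the integers or the rationals. The rational case arises
already for a syllogistic with proportional determiners and a single verb.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In a finite world, the argument
\begin{equation}
\begin{tabular}{l}
{\sf Every poet fears most critics}\\
{\sf Some poet is a novelist}\\
\hline
{\sf Some critic is feared by most poets}
\end{tabular}
\label{eq:arg1}
\end{equation}
is valid, as we see by counting in two ways the pairs in which a poet
fears a critic. The argument
\begin{equation}
\begin{tabular}{l}
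{\sf Every poet fears exactly as many critics as there are poets}\\
{\sf Every critic is feared by exactly half as many poets as there are critics}\\
\hline
{\sf There are no poets}
\end{tabular}
\label{eq:arg2}
\end{equation}
is also valid, but for a reason of another kind. With $a$ poets and $b$
critics, the same count gives $a^2 = b^2/2$; and $\sqrt{2}$ is
irrational. Given suitable quantifiers, both arguments can be written
with two variables. Our subject is the question of which quantifiers
allow the validity of such arguments to be decided.

Pratt-Hartmann~\cite{ph08} showed that satisfiability for one-variable
logic with counting is NP-complete, and noted that this bound survives
the addition of any quantifiers expressing linear constraints on
cardinalities. He left open the effect of adding new quantifiers to
$\cC^2$, the two-variable logic with counting. Particular cases are
understood. Ultimately periodic quantifiers, such as {\sf an even
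number of}, preserve decidability~\cite{bkt}. Equicardinality~\cite{gor},
general linear constraints~\cite{bbr} and percentages~\cite{bopt}
destroy it, in languages having equality or numerals.

We answer the question for all linear quantifiers, and for many others.
Our main results, all concerning finite satisfiability, are these.
(i)~For \emph{tame} quantifiers, which include all linear, all
semialgebraic and all coordinatewise monotone ones, an extension of
$\cC^2$ is decidable if and only if its quantifiers are ultimately
periodic. Thus $\cC^2$ has a greatest decidable tame extension, namely
the logic of~\cite{bkt}. (ii)~If equality and counting are absent, a
second family of linear quantifiers is decidable: the \emph{tie-free}
ones, such as {\sf most of an odd number of}. Any finite set of linear
quantifiers contained in neither family yields a problem equivalent to
Hilbert's tenth problem. The relevant ring is $\Q$ if the quantifiers
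can be defined without constant terms in their inequalities, and $\Z$
otherwise. (iii)~The equivalence with Hilbert's tenth problem over $\Q$
holds already for sentences as simple as those of
Argument~\eqref{eq:arg1}. A negative solution of that problem has
recently been announced~\cite{openai}. With it, (ii) says that there
are exactly two maximal decidable families of linear quantifiers, and
(iii) that the syllogistic in question has no complete proof-system.

\section{Preliminaries}
\label{sec:prelim}
All structures are finite and non-empty, and all predicates are unary
or binary. Reductions are computable many-one reductions, and two
problems are \emph{equivalent} if each reduces to the other. We write
$\vv{e}_i$ for the $i$th unit vector. The \emph{support} of a vector is
the set of coordinates at which it is non-zero.

A \emph{quantifier} is a set $Q \subseteq \N^k$, for some $k \geq 1$.
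The formula $Qy(\phi_1, \ldots, \phi_k)$ is true under an assignment if
$(v_1, \ldots, v_k) \in Q$, where $v_i$ is the number of values of $y$
satisfying $\phi_i$. For example, {\sf Most} $p$ {\sf are} $q$ is
$Qy(p(y) \wedge q(y), p(y) \wedge \neg q(y))$, where $Q$ is defined by
$v_1 > v_2$. Every monadic quantifier in the sense of
Lindstr\"om~\cite{lindstrom} can be written in this way, using Boolean
combinations of its arguments; our format also allows it to be
relativized. Let $\cK$ be a finite set of quantifiers. We denote by
$\cL^2(\cK)$ the logic with variables $x$ and $y$, the Boolean
connectives, $\forall$, $\exists$ and the members of $\cK$, but
\emph{without equality}. Adding equality and the counting quantifiers
$\exists_{\geq C}$ gives $\cC^2(\cK)$. The \emph{finite satisfiability
problem} for either logic asks whether a given sentence has a model.
The set $\cK$ is not part of the input.

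\begin{definition}
A \emph{congruence} is a condition $v_i \equiv r \pmod{m}$. In the
following, $\vv{a}$ ranges over $\Z^k$ and $c$ over $\Z$. A quantifier is
\begin{itemize}
\item \emph{linear} if it is a Boolean combination of congruences and
inequalities $\vv{a} \cdot \vv{v} \geq c$;
\item \emph{periodic} if it is a Boolean combination of congruences and
inequalities $v_i \geq c$;
\item \emph{proportional} if it is a Boolean combination of congruences
and inequalities $\vv{a} \cdot \vv{v} \geq 0$;
\item \emph{strict} if it is built by conjunction and disjunction from
congruences, equations $v_i = 0$ and inequalities $\vv{a} \cdot \vv{v} > 0$;
\item \emph{tie-free} if both it and its complement are strict.
\end{itemize}
\end{definition}
\noindent
The linear quantifiers are those definable in Presburger arithmetic,
and every tie-free quantifier is proportional. The quantifier $v_1 >
v_2$ is proportional but not tie-free, since any strict set containing
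$(1,1)$ contains $(t+m,t)$ for suitable positive $t$ and $m$. The
quantifier ``$v_1 > v_2$ and $v_1 + v_2$ is odd'' is tie-free but not
periodic. The quantifier $v_1 \geq v_2 + 2$ is neither periodic nor
proportional.

\begin{definition}
A quantifier $Q \subseteq \N^k$ is \emph{tame} if there are positive
integers $m$ and $H$ such that, for each $i$, every line parallel to
$\vv{e}_i$ contains at most $H$ points $\vv{v} \in \N^k$ for which
exactly one of $\vv{v}$ and $\vv{v} + m\vv{e}_i$ lies in $Q$.
\label{def:tame}
\end{definition}
\noindent
If $(m,H)$ witnesses tameness, then so does $(lm,lH)$ for any $l \geq
1$. Hence the tame quantifiers are closed under Boolean operations.
They include the congruences, and all quantifiers which are increasing
or decreasing in each coordinate; so they include all linear
quantifiers. They also include all quantifiers defined by polynomial
inequalities with real coefficients. The definition is in the spirit of
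the bounded oscillation of V\"a\"an\"anen and Westerst{\aa}hl~\cite{vw}.

Let $\HT(\Z)$ and $\HT(\Q)$ be the problems of deciding whether a
polynomial with integer coefficients has a zero in $\Z$ and in $\Q$,
respectively. Besides Ramsey's theorem and Hoeffding's inequality, we
use the following results.
\begin{itemize}
\item[(F1)] Finite satisfiability is decidable for two-variable logic
with equality and the quantifiers ``the number of $y$ such that $\phi$
lies in $S$'', for ultimately periodic $S \subseteq \N$ (Benedikt,
Kostylev and Tan~\cite{bkt}). Hence it is decidable for $\cC^2(\cK)$
whenever all members of $\cK$ are periodic.
\item[(F2)] $\HT(\Z)$ is r.e.-complete (Matiyasevich~\cite{mat}).
\item[(F3)] For each $m \geq 1$, the ring of rationals with denominators
prime to $m$ is existentially definable in the field $\Q$
(Robinson~\cite{robinson}; see~\cite[Section~1]{emps}).
\item[(F4)] The existential theory of the ordered field $\R$ is in
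PSPACE (Canny~\cite{canny}).
\end{itemize}
The recent preprint~\cite{openai} shows that $\HT(\Q)$ is undecidable
(see also~\cite{sun}). None of our lemmas or theorems depends on this.
It is used only in Corollary~\ref{cor:two} and the second part of
Corollary~\ref{cor:proof}.

We close with two standard observations. Call a finite set of equations
in $u_0, \ldots, u_n$ a \emph{simple system} if each has the form
$u_i + u_j = u_k$ or $u_i u_j = u_k u_0$.
\begin{lemma}
$\HT(\Q)$ reduces to the solvability of simple systems in positive
integers, and $\HT(\Z)$ to their solvability in positive integers with
$u_0 = 1$.
\label{lma:simple}
\end{lemma}
\begin{proof}
Given a polynomial equation, replace each unknown by a difference of
positive unknowns, move the negative terms across, and add 1 to both
sides. Each side is now built from 1 and the unknowns by addition and
multiplication. Name every subterm by a variable, with $u_0$ naming 1,
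and write the final equation $u_i = u_k$ as $u_i u_0 = u_k u_0$. Over
either ring, the resulting simple system has a positive solution with
$u_0 = 1$ if and only if the original equation is solvable. Being
homogeneous, it has such a solution over $\Q$ if and only if it has a
solution in positive integers.
\end{proof}

\begin{lemma}
Let $d_1, \ldots, d_n$ be integers between $0$ and $N$. There is an $n
\times N$ matrix of $0$s and $1$s with row sums $d_1, \ldots, d_n$ whose
column sums differ from one another by at most $1$.
\label{lma:cyclic}
\end{lemma}
\begin{proof}
Enter the 1s in cyclically consecutive columns, beginning each row
where the previous one left off.
\end{proof}

\section{Complexity of systems extending $\cC^2$}
\label{sec:c2}
We first isolate what is needed to encode arithmetic. A
\emph{$\cK$-condition} is a Boolean combination of statements $t > 0$
and $(t_1, \ldots, t_k) \in Q$, where $Q \in \cK$ and each of $t, t_1,
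\ldots, t_k$ is a possibly empty sum of distinct variables ranging over
$\N$. If the variables stand for the numbers of $y$ satisfying some
mutually exclusive formulas, then a $\cK$-condition can be written in
$\cL^2(\cK)$, with sums rendered by disjunctions.

\begin{definition}
A \emph{gauge} for $\cK$ is a $\cK$-condition $\Gamma(d, \vv{z})$ such that
\begin{itemize}
\item[(G1)] for every $\vv{z}$, at most one $d$ satisfies $\Gamma(d, \vv{z})$;
\item[(G2)] for every $d$, some $\vv{z}$ satisfies $\Gamma(d, \vv{z})$.
\end{itemize}
A \emph{unit} for $\cK$ is a $\cK$-condition $\Upsilon(d, \vv{z})$ such
that $\Upsilon(d, \vv{z})$ holds for some $\vv{z}$ if and only if $d = 1$.
\end{definition}

\begin{lemma}
If $\cK$ has a gauge, then $\HT(\Q)$ reduces to the finite
satisfiability problem for $\cL^2(\cK)$. If $\cK$ also has a unit, then
so does $\HT(\Z)$.
\label{lma:reduction}
\end{lemma}
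\begin{proof}
Let $\Gamma(d, z_1, \ldots, z_l)$ be a gauge and $\cE$ a simple system.
We write a sentence with unary predicates $U_0, \ldots, U_n$, declared
to be non-empty, whose cardinalities are to solve $\cE$. Call these,
and the predicates $A$, $B$, $R$ below, \emph{main} predicates. The
sentence confines all main predicates to the extension of a further
unary predicate $W$.

Let $\alpha(x)$ be an atom and $\beta(x,y)$ a disjunction of atoms each
containing $y$, all with main predicates. Consider the statement
\begin{equation}
\text{for each $a$ satisfying $\alpha$, exactly $|U_i|$ elements $b$
satisfy $\beta(a,b)$.}
\label{eq:count}
\end{equation}
To encode it, take new unary predicates $Z_1, \ldots, Z_l$, declare
them disjoint from each other and from $W$, and write
\begin{equation*}
\Gamma(|U_i|, |Z_1|, \ldots, |Z_l|) \wedge
\forall x \big(\alpha(x) \rightarrow
\Gamma(|\{y : \beta(x,y)\}|, |Z_1|, \ldots, |Z_l|)\big).
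\end{equation*}
By (G1), this implies~\eqref{eq:count}. Conversely, if~\eqref{eq:count}
holds, then by (G2) we can make the encoding true by adding new
elements to serve as the $Z_s$. These satisfy no other predicates, and
so disturb no other encoding. Taking $\alpha$ to be $U_0(x)$, we may in
particular assert that a union of main unary predicates has cardinality
$|U_i|$.

For an equation $u_i + u_j = u_k$, take new, disjoint $A$ and $B$, and
assert that $|A| = |U_i|$, $|B| = |U_j|$ and $|A \cup B| = |U_k|$. For
products, let $\mu(i,j,k,h)$ assert, of new predicates $A$, $B$ and
$R$, that $R \subseteq A \times B$, $|A| = |U_i|$, $|B| = |U_k|$, each
element of $A$ has $|U_j|$ successors under $R$, and each element of
$B$ has $|U_h|$ predecessors. Counting $R$ in two ways, we see that
$\mu(i,j,k,h)$ implies $|U_i||U_j| = |U_k||U_h|$. If this equation
holds and $|U_j| \leq |U_k|$, then Lemma~\ref{lma:cyclic} supplies a
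suitable $R$. We therefore encode $u_i u_j = u_k u_0$ by $\mu(i,j,k,0)
\vee \mu(0,k,j,i)$.

The resulting sentence has a model if and only if $\cE$ is solvable in
positive integers. Given a unit, we can likewise assert that $|U_0| =
1$. Now apply Lemma~\ref{lma:simple}.
\end{proof}

A quantifier which is not periodic has boundary points arbitrarily far
out, and we should like to use them as a gauge. The difficulty is that
a formula cannot say that a line meets the boundary only once. Instead,
we make it exhibit as many boundary points as a line can have.

\begin{lemma}
If $\cK$ has a unit and contains a tame quantifier which is not
periodic, then $\cK$ has a gauge.
\label{lma:tame}
\end{lemma}
\begin{proof}
Let $Q \subseteq \N^k$ be the quantifier, with $m$ and $H$ as in
Definition~\ref{def:tame}. Suppose there were an $L$ such that, for
every $i$, the points $\vv{v}$ and $\vv{v} + m\vv{e}_i$ agree on
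membership of $Q$ whenever $v_i \geq L$. Then $Q$ would be periodic. So
for some coordinate, say the first, the sets
\begin{equation*}
B_{\vv{w}} = \{ d \in \N \mid \text{exactly one of $(d,\vv{w})$ and
$(d+m,\vv{w})$ is in $Q$} \} \qquad (\vv{w} \in \N^{k-1})
\end{equation*}
have unbounded union. The function $L \mapsto \max_{\vv{w}} |B_{\vv{w}}
\cap [L, \infty)|$ is non-increasing, with values between 1 and $H$. It
therefore has some constant value $h \geq 1$ from some point $L_0$ on.

Let $\Gamma(d; z, g_2, \ldots, g_h, \vv{w})$ say that $g_2, \ldots,
g_h$ are positive and that
\begin{equation}
L_0 + d + z + \sum_{2 \leq s \leq j} g_s \ \in \ B_{\vv{w}}
\qquad (1 \leq j \leq h).
\label{eq:tamegauge}
\end{equation}
This becomes a $\cK$-condition when the constants $L_0$ and $m$ are
replaced by sums of further parameters, each forced to equal 1 by its
own copy of the unit. If $\Gamma$ holds, the $h$ distinct numbers
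in~\eqref{eq:tamegauge} exhaust $B_{\vv{w}} \cap [L_0, \infty)$. Thus
$L_0 + d + z$ is the least element of that set, which proves (G1). For
(G2), given $d$, choose $\vv{w}$ so that $B_{\vv{w}}$ has $h$ elements
in $[L_0 + d, \infty)$, and read off $z$ and the $g_s$.
\end{proof}

\begin{theorem}
Let $\cK$ be a finite set of tame quantifiers. If every member of $\cK$
is periodic, the finite satisfiability problem for $\cC^2(\cK)$ is
decidable. Otherwise it is r.e.-hard, even for sentences without
counting quantifiers.
\label{theo:c2}
\end{theorem}
\begin{proof}
The first statement is (F1). For the second, add to $\cK$ the
quantifier $\{1\} \subseteq \N$, which gives a unit, and apply
Lemmas~\ref{lma:tame} and~\ref{lma:reduction} with (F2). In the
sentences so constructed, the added quantifier is applied only to unary
predicates. That a unary predicate has exactly one instance can be said
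using equality.
\end{proof}

\begin{corollary}
Let $Q$ be increasing or decreasing in each coordinate. Then either $Q$
is already expressible in $\cC^2$, or the finite satisfiability problem
for $\cC^2(\{Q\})$ is undecidable.
\end{corollary}
\begin{proof}
Suppose $Q$ is periodic, with all thresholds at most $L$. A monotone
periodic sequence is constant, so membership of $\vv{v}$ in $Q$ depends
only on the numbers $\min(v_i, L)$.
\end{proof}

Thus no determiner of the form {\sf at least $f(n)$ of the $n$}, with
$f$ non-decreasing and unbounded, can be added to $\cC^2$ without loss
of decidability, however slowly $f$ grows. Here we read the determiner
as the quantifier $v_1 \geq f(v_2)$. The closest earlier results are
those of Baader, Bednarczyk and Rudolph~\cite{bbr} and of Bednarczyk
\emph{et al.}~\cite{bopt}. Both concern specific quantifiers, and the
idea of multiplying by counting the edges of a relation is taken from
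the latter. The relation used there is the inverse of a function. We
use a dense relation instead, so that the first part of
Lemma~\ref{lma:reduction} needs no unit. We do not know whether
Theorem~\ref{theo:c2} remains true if tameness is dropped.

\section{Complexity of systems extending $\cL^2$}
\label{sec:l2}
When equality is absent, units and gauges must be extracted from the
quantifiers themselves. One construction serves for both. Fix $Q
\subseteq \N^k$ and $N \geq 1$. An \emph{allocation} is a partial
function $f$ from $\{1, \ldots, N\}$ to $\{1, \ldots, k\}$. Its
\emph{shape} is the vector whose $i$th coordinate is $|f^{-1}(i)|$, and
its \emph{value} at $\vv{z} \in \N^N$ is the vector whose $i$th
coordinate is $\sum_{f(s) = i} z_s$. Let $\Delta_N(\vv{z})$ be the
$\{Q\}$-condition stating that
\begin{quote}
all the $z_s$ are positive, and the value at $\vv{z}$ of any allocation
lies in $Q$ if and only if its shape does.
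\end{quote}
The vector $(1, \ldots, 1)$ is a solution of $\Delta_N$. We show that,
for large $N$, there are few others. (Ramsey-theoretic arguments have
been used before in the study of monadic quantifiers; see
Luosto~\cite{luosto}.)

\begin{lemma}
If $Q$ is linear but not proportional, then $\{Q\}$ has a unit.
\label{lma:unit}
\end{lemma}
\begin{proof}
Let $Q$ be defined by congruences modulo $m$ and inequalities $\vv{a}_h
\cdot \vv{v} \geq c_h$, with $|c_h| \leq C$. There is a vector $\vv{v}$
such that exactly one of $\vv{v}$ and $(m+1)\vv{v}$ lies in $Q$. For
otherwise, taking $t > C$ to be a power of $m+1$, we would have $Q =
\{\vv{v} \mid t\vv{v} \in Q\}$. But $t\vv{v} \equiv \vv{v} \pmod{m}$,
and $\vv{a}_h \cdot t\vv{v} \geq c_h$ is equivalent to $\vv{a}_h \cdot
\vv{v} > 0$ if $c_h > 0$, and to $\vv{a}_h \cdot \vv{v} \geq 0$ if not.
So $Q$ would be proportional. Fix such a $\vv{v}$, and let $n \geq 1$
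be the sum of its coordinates.

We claim that, for large $N$, no solution of $\Delta_N$ has all its
entries greater than $C$. Suppose $\vv{z}$ does. Restrict attention to
at least $\sqrt{N}$ indices at which the entries are either all equal
or all distinct. For a set $S$ of $n$ such indices, let $\vv{y}_S$ be
the value of the allocation sending the first $v_1$ elements of $S$ to
1, the next $v_2$ to 2, and so on. Colour $S$ by the residue of
$\vv{y}_S$ modulo $m$ together with the numbers $\vv{a}_h \cdot
\vv{y}_S$, recording those outside $[-C,C]$ as $\pm\infty$. The number
of colours depends only on $Q$. By Ramsey's theorem, there is a set $X$
of $(m+1)n$ indices whose $n$-element subsets all have the same colour.

For these subsets $S$, if $|\vv{a}_h \cdot \vv{y}_S| \leq C$, then
$\vv{a}_h \cdot \vv{y}_S = 0$. When the entries are equal, this is
because $\vv{a}_h \cdot \vv{y}_S$ is a multiple of their common value.
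Suppose they are distinct. For each position, there are two subsets $S$
of $X$ which, listed in order, differ only at that position. As
$\vv{a}_h \cdot \vv{y}_S$ is the same for both, $\vv{a}_h$ must vanish
on the support of $\vv{v}$, and again the assertion follows.

Now partition $X$ into $n$-element sets $S_0, \ldots, S_m$, and put
$\vv{y} = \vv{y}_{S_0} + \cdots + \vv{y}_{S_m}$. Then $\vv{y} \equiv
\vv{y}_{S_0} \pmod{m}$. For each $h$, the numbers $\vv{a}_h \cdot
\vv{y}_{S_j}$ are all zero, all greater than $C$, or all less than
$-C$; so $\vv{y}$ and $\vv{y}_{S_0}$ satisfy the same inequalities.
Hence both or neither lie in $Q$. But they are values of allocations of
shapes $(m+1)\vv{v}$ and $\vv{v}$, contradicting $\Delta_N(\vv{z})$.
This proves the claim.

Let $D$ be the set of vectors in $\N^N$ lying coordinatewise below some
solution of $\Delta_N$. It contains $(1, \ldots, 1)$ but not $(C+1,
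\ldots, C+1)$. So there are a vector $\vv{u} \in D$ with positive
entries and an index $s$ such that $\vv{u} + \vv{e}_s \notin D$. In
$\Delta_N$, replace each $z_r$ by a sum of $u_r + 1$ new variables, of
which $u_r$ are required to be positive. Let $d$ be one of the positive
variables replacing $z_s$. The resulting condition is satisfiable with
$d = 1$, and with no other value of $d$.
\end{proof}

\begin{lemma}
If $Q$ is proportional but not tie-free, then $\{Q\}$ has a gauge.
\label{lma:tie}
\end{lemma}
\begin{proof}
It suffices to show that, for some $N \geq 2$, every solution of
$\Delta_N$ has all its entries equal. Indeed, let $m$ be a common
modulus for the congruences defining $Q$. Then $(t, \ldots, t)$ solves
$\Delta_N$ for every positive $t \equiv 1 \pmod{m}$, so that
$\Delta_N(d + z_1, z_2, \ldots, z_N)$ is a gauge. All congruences in
this proof are modulo $m$.

Let $\ell_1, \ldots, \ell_H$ be the linear forms in the definition of
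$Q$, together with the coordinate forms, and let $A$ bound the absolute
values of their coefficients. The \emph{pattern} of a real vector is
the list of signs ($-$, $0$ or $+$) which these forms take on it. For
$\vv{p} \in \N^k$, let $Q_{\vv{p}}$ be the set of real vectors obtained
from the definition of $Q$ by replacing each congruence with its
truth-value at $\vv{p}$. Membership of $Q_{\vv{p}}$ depends only on the
pattern, and agrees with membership of $Q$ for vectors in $\N^k$
congruent to $\vv{p}$. Let $\St(\vv{p})$ be the set of real vectors
with the same support as $\vv{p}$ on which every form not vanishing at
$\vv{p}$ has the same sign as at $\vv{p}$. If that support is $I$, then
$\St(\vv{p})$ is convex and open in $\R^I$. Call $\vv{p}$ a \emph{tie}
if $\St(\vv{p})$ meets both $Q_{\vv{p}}$ and its complement.

If there were no ties, then $Q$ and its complement would both be unions
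of sets $\{\vv{v} \in \St(\vv{p}) \cap \N^k \mid \vv{v} \equiv
\vv{p}\}$. These sets are strict and finite in number, so $Q$ would be
tie-free. Hence we may choose a tie $\vv{p}$ at which as few forms
vanish as possible. Let $I$ be its support. Since complementing $Q$
does not change $\Delta_N$, we may assume $\vv{p} \in Q$.

For each $\vv{w} \in \St(\vv{p})$, some $\vv{p}' \in \N^k$ with
$\vv{p}' \equiv \vv{p}$ has the pattern of $\vv{w}$: take $\vv{p}' =
\vv{p} + m\vv{w}'$, where $\vv{w}'$ is an integer vector with that
pattern. Now, a point of $\St(\vv{p}) \setminus Q_{\vv{p}}$ differs in
pattern from $\vv{p}$. So some $\ell = \pm\ell_h$ is negative at that
point and zero at $\vv{p}$. Put
\begin{equation*}
V = \{ \vv{w} \in \St(\vv{p}) \mid \ell(\vv{w}) < 0 \}.
\end{equation*}
If $\vv{w} \in V$, fewer forms vanish at the corresponding $\vv{p}'$
than at $\vv{p}$. So $\vv{p}'$ is not a tie, and membership of
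$Q_{\vv{p}} = Q_{\vv{p}'}$ is constant on the neighbourhood
$\St(\vv{p}')$ of $\vv{w}$. Since $V$ is connected and contains a point
outside $Q_{\vv{p}}$, we conclude that
\begin{equation}
V \cap Q_{\vv{p}} = \emptyset.
\label{eq:side}
\end{equation}
For each pattern occurring in $V$, choose a vector in $\N^k$ with that
pattern and congruent to $\vv{p}$. Let $F$ be the finite, non-empty set
of chosen vectors. Its members have support $I$ and lie outside $Q$.
Let $n$ bound the coordinate sums of $\vv{p}$ and of the members of
$F$, and put $K = 2nA$. A \emph{cluster} in a solution of $\Delta_N$ is
a family of congruent entries lying in some interval $[t, t + t/K]$.

\begin{claim}
For every $M$, if $N$ is large enough, every solution of $\Delta_N$ has
a cluster of $M$ entries.
\label{claim:cluster}
\end{claim}
\noindent
Suppose that a solution has $n+k$ congruent entries, each at least $K$
times its predecessor. Let $\zeta_1 < \cdots < \zeta_k$ be the largest
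$k$ of them. Allocate $\zeta_i$ to coordinate $i$ for each $i \in I$,
and use the $n$ smaller entries to complete this in two ways, to shape
$\vv{p}$ and to some shape $\vv{q} \in F$. The two values are
congruent. They also have the same pattern: since $K > nA$, the sign of
$\ell_h$ at either is that of the last non-zero coefficient
$\ell_h(\vv{e}_i)$ with $i \in I$, and is zero if there is none. This
is impossible, because $\vv{p} \in Q$ and $\vv{q} \notin Q$. Choosing
greedily from below, we can therefore cover the entries in any residue
class by fewer than $n+k$ intervals $[t, Kt)$. So the entries fall into
a number of clusters bounded independently of $N$, which proves the claim.

\begin{claim}
For every $M$, if $N$ is large enough, every solution of $\Delta_N$ has
$M$ equal entries.
\label{claim:equal}
\end{claim}
\noindent
By Claim~\ref{claim:cluster}, it is enough to show that no cluster
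contains $n(H+1)$ distinct numbers. Suppose one does. Observe that, if
$\vv{y}$ is the value of an allocation of shape $\vv{v} \in F \cup
\{\vv{p}\}$ drawn from this cluster, then $|\ell_h(\vv{y}) -
t\ell_h(\vv{v})| \leq nAt/K < t$. So every form not vanishing at
$\vv{v}$ has the same sign at $\vv{y}$ as at $\vv{v}$.

Sort the distinct numbers into consecutive groups of $H+1$. Assign
$p_i$ groups to each coordinate $i$, giving the lowest groups to the
coordinates with $\ell(\vv{e}_i) > 0$. Any choice of one entry from
each assigned group is an allocation of shape $\vv{p}$, with value
$\vv{y} \in \St(\vv{p})$. If $\theta$ lies strictly between those
lowest groups and the others, then $\ell(\vv{y}) = \ell(\vv{y} -
\theta\vv{p}) < 0$; so $\vv{y} \in V$. A non-zero polynomial of degree
at most $H$ cannot vanish on a grid with $H+1$ points in each
direction. We may therefore make the choice so that the only forms
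vanishing at $\vv{y}$ are those vanishing on all of $\R^I$. Let $\vv{q}
\in F$ have the pattern of $\vv{y}$, and let $\vv{y}'$ be the value of
an allocation of shape $\vv{q}$ drawn from the cluster. By the
observation, $\vv{y}'$ also has that pattern; and $\vv{y}' \equiv
\vv{y}$. Again this contradicts $\vv{p} \in Q$ and $\vv{q} \notin Q$,
and the claim is proved.

\medskip

It remains to exclude exceptional entries. As $\ell$ vanishes at
$\vv{p}$ but not on $\R^I$, there are $i, j \in I$ with $\ell(\vv{e}_i)
> 0 > \ell(\vv{e}_j)$. For all large $L \equiv 1$, the vectors $L\vv{p}
+ m\vv{e}_j$ and $L\vv{p} - m\vv{e}_i$ lie in $V$, and so
by~\eqref{eq:side} lie outside $Q$, whereas $L\vv{p} \in Q$. Fix more
than $H(mA+1)$ such numbers $L$. Let $M$ exceed the coordinate sums of
all the resulting vectors, and take $N$ as in Claim~\ref{claim:equal}.
Suppose a solution has $M$ entries equal to $t$ and another equal to $t
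+ \delta$, with $\delta > 0$. For each of our $L$, the congruent vectors
\begin{equation*}
tL\vv{p} + \delta\vv{e}_j \qquad \text{and} \qquad
tL\vv{p} + (\delta + tm)\vv{e}_j
\end{equation*}
are values of allocations of shapes $L\vv{p}$ and $L\vv{p} +
m\vv{e}_j$. They must therefore differ in the sign of some $\ell_h$.
Hence $\ell_h(\vv{e}_j) \neq 0$, and
\begin{equation*}
tL\,\ell_h(\vv{p}) + \xi\,\ell_h(\vv{e}_j) = 0
\qquad \text{for some real $\xi \in [\delta, \delta + tm]$.}
\end{equation*}
Since $\xi \neq 0$, the integer $\ell_h(\vv{p})$ is non-zero. For each
$h$, this confines $L$ to an interval of length at most $mA$. So at
most $H(mA+1)$ values of $L$ are possible, a contradiction. If instead
$\delta < 0$, argue in the same way with $tL\vv{p} + \delta\vv{e}_i$
and $tL\vv{p} + (\delta - tm)\vv{e}_i$.
\end{proof}

We come now to upper bounds. Fix a finite set $\cK$ of proportional
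quantifiers, and regard $\exists$ as the tie-free quantifier $v_1 > 0$.
Every $\cL^2(\cK)$-sentence can be converted in polynomial time into an
equisatisfiable sentence
\begin{equation}
\phi = \bigwedge_h \forall x \big( \alpha_h(x) \rightarrow
Q_h y(\beta_{h,1}, \ldots, \beta_{h,k_h}) \big),
\label{eq:nf}
\end{equation}
where the $\alpha_h$ and $\beta_{h,s}$ are quantifier-free, and each
$Q_h$ or its complement is in $\cK \cup \{\exists\}$. This is the usual
renaming. Replace an innermost quantified subformula by an atom with a
new unary predicate; define that predicate by two conjuncts, one with
the quantifier and one with its complement; and repeat. When only a
quantifier-free $\chi$ remains, add a conjunct saying $\forall x \neg
\exists y \neg\chi$.

Write each $Q_h$ as a disjunction of conjunctions of equations $\vv{a}
\cdot \vv{v} = 0$, inequalities $\vv{a} \cdot \vv{v} > 0$ and
congruences to a fixed \emph{even} modulus $m$. If $Q_h$ is strict, use
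no equations other than $v_s = 0$. A \emph{1-type} assigns truth-values
to the atoms $p(x)$ and $r(x,x)$. A \emph{colour} consists of a 1-type
and, for each $h$ such that this 1-type satisfies $\alpha_h$, a
disjunct of $Q_h$. Thus a structure satisfies $\phi$ just in case each
element can be given a colour whose 1-type it has and whose chosen
disjuncts it satisfies.

A \emph{label} from colour $i$ to colour $j$ is a triple $\tau = (i,
\eta, j)$, where $\eta$ assigns truth-values to the atoms $r(x,y)$ and
$r(y,x)$. Exchanging $i$ with $j$ and $x$ with $y$ gives its
\emph{converse}, $\bar{\tau}$. In a coloured structure, each ordered
pair $(a,b)$ has a label. This includes the pairs $(a,a)$, whose label
$\delta_i = \bar{\delta}_i$ is determined by the colour $i$ of $a$.
Since equality is absent, the label of a pair determines which
quantifier-free formulas it satisfies.

A \emph{frame} $T$ is a set of labels on some non-empty set of colours,
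closed under converse and containing $\delta_i$ for each of those
colours. Write $T_{ij}$ for its set of labels from $i$ to $j$, and put
$T_i = \bigcup_j T_{ij}$. If all labels in a coloured structure come
from $T$, the \emph{degree} of an element $a$ of colour $i$ is the
vector $\vv{g}$, indexed by $T_i$, which counts the pairs $(a,b)$ with
each label. The number of $b$ satisfying $\beta_{h,s}(a,b)$ is a sum of
coordinates of $\vv{g}$. So $a$ satisfies the disjuncts chosen by $i$
if and only if
\begin{equation}
\vv{E}_i\vv{g} = \vv{0}, \qquad \vv{G}_i\vv{g} > \vv{0}, \qquad
\vv{M}_i\vv{g} \equiv \vv{r}_i \pmod{m},
\label{eq:local}
\end{equation}
for certain integer matrices $\vv{E}_i$, $\vv{G}_i$, $\vv{M}_i$ and a
vector $\vv{r}_i$, all easily computed. The inequality is meant
coordinatewise.

Let $\cS(T)$ be the following system in unknowns $n_i$, $d_\tau$ and
$f_\tau$. Here $i$ and $j$ range over the colours of $T$, $\tau$ ranges
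over $T$, and $\vv{d}_i$ and $\vv{f}_i$ collect the unknowns indexed by $T_i$.
\begin{align}
& n_i > 0, \qquad f_\tau > 0, \qquad \vv{G}_i\vv{f}_i > \vv{0}
\label{eq:S1}\\
& f_\tau = f_{\bar{\tau}}, \qquad \sum_{\tau \in T_{ij}} f_\tau = n_i n_j
\label{eq:S2}\\
& \sum_{\tau \in T_{ij}} d_\tau = n_j
\label{eq:S3}\\
& \vv{E}_i\vv{d}_i = \vv{0}, \qquad \vv{E}_i\vv{f}_i = \vv{0}
\label{eq:S4}\\
& \vv{M}_i\vv{d}_i \equiv \vv{r}_i, \qquad
  \vv{M}_i\vv{f}_i \equiv n_i\vv{r}_i \pmod{m}
\label{eq:S5}\\
& f_{\delta_i} \equiv n_i, \qquad
  f_\tau \equiv 0 \text{ for all other $\tau$ with $\tau = \bar{\tau}$} \pmod{2}.
\label{eq:S6}
\end{align}

\begin{lemma}
The sentence $\phi$ has a model if and only if $\cS(T)$ has an integer
solution for some frame $T$.
\label{lma:system}
\end{lemma}
\begin{proof}
Given a model, colour it, and let $T$ be the set of labels that occur.
Let $n_i$ be the number of elements of colour $i$, $\vv{d}_i$ the
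degree of any one of them, and $\vv{f}_i$ the sum of their degrees.
Then $f_\tau$ counts the ordered pairs labelled $\tau$, which
gives~\eqref{eq:S2} and~\eqref{eq:S6}. The other conditions are
immediate from the definitions and~\eqref{eq:local}.

Conversely, fix a solution, and let $t \equiv 1 \pmod{m}$ be large.
Implicit constants below depend on $T$ and the solution, but not on
$t$. Take disjoint sets $A_i$ of cardinality $tn_i$. For $a \in A_i$,
choose $c_a \in \{\lfloor t/n_i \rfloor, \lceil t/n_i \rceil\}$ in such
a way that $\sum_{a \in A_i} c_a = t^2$, and put
\begin{equation*}
\vv{g}(a) = t\vv{d}_i + c_a(\vv{f}_i - n_i\vv{d}_i).
\end{equation*}
Then
\begin{equation}
\vv{g}(a) = \frac{t}{n_i}\vv{f}_i + O(1), \qquad
\sum_{\tau \in T_{ij}} g_\tau(a) = |A_j|, \qquad
\sum_{a \in A_i} \vv{g}(a) = t^2\vv{f}_i.
\label{eq:targets}
\end{equation}
By~\eqref{eq:S1}, \eqref{eq:S4} and~\eqref{eq:S5}, $\vv{g}(a)$
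satisfies~\eqref{eq:local} for large $t$. It is therefore enough to
label the pairs in each $A_i \times A_j$ from $T_{ij}$ so that every
$a$ has degree $\vv{g}(a)$. It is understood throughout that $(a,a)$ is
labelled $\delta_i$, and that $(a,b)$ and $(b,a)$ have converse labels.
Any such labelling defines a model of $\phi$.

Label the unordered pairs of distinct elements independently, giving
$(a,b) \in A_i \times A_j$ the label $\tau$ with probability
$f_\tau/(n_i n_j)$. This is well defined by~\eqref{eq:S2}. For some
constant $c > 0$ and all large $t$, there is an outcome in which:
\begin{itemize}
\item[(a)] the degree of every $a$ differs from $\vv{g}(a)$ by at most
$t^{2/3}$ in each coordinate;
\item[(b)] for all $l \leq |T|$, all distinct $a_1, \ldots, a_l \in
A_i$ and all $\tau_1, \ldots, \tau_l \in T_{ij}$, there are at least
$ct$ elements $b \in A_j \setminus \{a_1, \ldots, a_l\}$ such that each
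$(a_s,b)$ is labelled $\tau_s$.
\end{itemize}
Indeed, these are polynomially many requirements, and by Hoeffding's
inequality each fails with probability at most $\exp(-\Omega(t^{1/3}))$.
We correct this outcome by $O(t^{5/3})$ relabellings of pairs of
distinct elements. Call an element \emph{busy} once it has taken part
in at least $t^{3/4}$ relabellings. At any time, then, only $o(t)$
elements are busy.

\medskip

\noindent
{\bf First stage: } We arrange that exactly $t^2 f_\tau$ ordered pairs
are labelled $\tau$. For this, the number of unordered pairs of
distinct elements labelled from $\{\tau, \bar{\tau}\}$ must be $t^2
f_\tau$ if $\tau \neq \bar{\tau}$, must be $(t^2 f_\tau - tn_i)/2$ if
$\tau = \delta_i$, and must be $t^2 f_\tau/2$ otherwise. These quotas
are integers by~\eqref{eq:S6}, since $t$ is odd. By~\eqref{eq:S2},
those for given $i$ and $j$ add up to the number of pairs available.
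By~(a), each is missed by $O(t^{5/3})$. We transfer pairs one at a time
from classes above their quota to classes below it. A class above its
quota has $\Omega(t^2)$ pairs, so we can always avoid busy elements.

Define the \emph{error} of $a$ to be the sum of the absolute
differences between the coordinates of its degree and those of
$\vv{g}(a)$. After the first stage, each error is $O(t^{3/4})$, and the
errors sum to $O(t^{5/3})$.

\medskip

\noindent
{\bf Second stage: } Suppose that some element of $A_i$ has the wrong
degree at some label in $T_{ij}$. Draw an arc from $\tau$ to $\sigma$
in $T_{ij}$ if some $a \in A_i$ has too many pairs labelled $\tau$ and
too few labelled $\sigma$; call $a$ a \emph{witness} of the arc.
By~\eqref{eq:targets}, the discrepancies of one element sum to zero
over $T_{ij}$. By the first stage, the discrepancies at one label sum
to zero over $A_i$. So there is an arc, and the head of each arc is the
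tail of another. Take a shortest cycle $\tau_1, \ldots, \tau_l,
\tau_{l+1} = \tau_1$, with $a_s$ witnessing the arc from $\tau_s$ to
$\tau_{s+1}$. The $a_s$ are distinct: if $a_r = a_s$ with $r < s$,
there is an arc from $\tau_r$ to $\tau_{s+1}$, and hence a shorter cycle.

Choose $b$ as in~(b), not busy, and such that none of the pairs $(a_s,
b)$ has yet been relabelled. For each $s$, change the label of $(a_s,
b)$ from $\tau_s$ to $\tau_{s+1}$. The labels at $b$ are merely
permuted, so the degree of $b$ is unchanged, as are the totals fixed in
the first stage. The error of each $a_s$ falls by 2. Repeat until all
errors vanish.

In this process, each element is a witness $O(t^{3/4})$ times, and
there are $O(t^{5/3})$ relabellings altogether, as promised. Since an
element is otherwise used only when not busy, it takes part in
$O(t^{3/4})$ relabellings. So only $o(t)$ of the $ct$ candidates for
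$b$ are ever excluded, and the process can be completed.
\end{proof}

\begin{lemma}
If all members of $\cK$ are proportional, the finite satisfiability
problem for $\cL^2(\cK)$ reduces to $\HT(\Q)$. If all are tie-free, it
is in EXPSPACE.
\label{lma:upper}
\end{lemma}
\begin{proof}
Let $R$ be the ring of rationals with denominators prime to $m$, and
read the congruences of $\cS(T)$ in $R$ modulo the ideals $mR$ and
$2R$. For any positive integer $t \equiv 1 \pmod{m}$, the substitution
$(n_i, d_\tau, f_\tau) \mapsto (tn_i, td_\tau, t^2 f_\tau)$ takes
solutions to solutions. Given a solution in $R$, we can choose such a
$t$ which clears all denominators. Since $mR \cap \Z = m\Z$ and $2R
\cap \Z = 2\Z$, it follows that $\cS(T)$ is solvable in $\Z$ if and
only if it is solvable in $R$. By (F3) and the four-square theorem, the
latter is an existential statement about the field $\Q$. So is the
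disjunction of these statements over all frames, and any such statement
converts in the usual way into a single polynomial equation. Now apply
Lemma~\ref{lma:system}.

Suppose that all members of $\cK$ are tie-free, so that each $Q_h$ is
strict. Then the entries of each $\vv{E}_i$ are 0 or 1. If some entry
is 1, or some $T_{ij}$ is empty, then $\cS(T)$ is plainly unsolvable.
Otherwise~\eqref{eq:S4} is vacuous, and we claim that $\cS(T)$ has an
integer solution if and only if
\begin{itemize}
\item[(A)] \eqref{eq:S1} and~\eqref{eq:S2} have a real solution, and
\item[(B)] \eqref{eq:S2}, \eqref{eq:S3}, \eqref{eq:S5}
and~\eqref{eq:S6} have a solution modulo $m$.
\end{itemize}
Only sufficiency needs proof. Choose labels $\sigma_{ij} \in T_{ij}$
with $\sigma_{ji} = \bar{\sigma}_{ij}$ and $\sigma_{ii} = \delta_i$.
Identify $f_\tau$ with $f_{\bar{\tau}}$. Then~\eqref{eq:S2}
and~\eqref{eq:S3} simply define the unknowns indexed by the
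$\sigma_{ij}$ as integer polynomials in the others, which we call
\emph{free}. Take a real solution $(n^*_i, f^*_\tau)$ from~(A) and a
large number $t$. Give the free unknowns integer values with the
residues supplied by~(B), taking each $n_i$ within $m$ of $tn^*_i$ and
each free $f_\tau$ within $m$ of $t^2 f^*_\tau$. The remaining unknowns
then also have the residues supplied by~(B), so all equations and
congruences hold. Moreover, $f_\tau = t^2 f^*_\tau + O(t)$ for every
$\tau$, so~\eqref{eq:S1} holds when $t$ is large. This proves the claim.

There are exponentially many colours and labels. We can therefore run
through all frames, testing~(B) by exhaustion and~(A) by (F4), in
exponential space.
\end{proof}

\begin{theorem}
Let $\cK$ be a finite set of linear quantifiers. The finite
satisfiability problem for $\cL^2(\cK)$ is
\begin{itemize}
\item[(i)] decidable, if all members of $\cK$ are periodic or all are tie-free;
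\item[(ii)] equivalent to $\HT(\Q)$, if (i) does not apply and all
members of $\cK$ are proportional;
\item[(iii)] r.e.-complete, in every other case.
\end{itemize}
\label{theo:l2}
\end{theorem}
\begin{proof}
Case~(i) follows from (F1) and Lemma~\ref{lma:upper}. In case~(ii),
some member is not tie-free, and we apply Lemmas~\ref{lma:tie},
\ref{lma:reduction} and~\ref{lma:upper}. In case~(iii), some member is
not proportional, so $\cK$ has a unit by Lemma~\ref{lma:unit}. Some
member is not periodic, so $\cK$ has a gauge by Lemma~\ref{lma:tame}.
Hardness follows from Lemma~\ref{lma:reduction} and (F2). The problem
is r.e.\ because we can search for a model.
\end{proof}

Given the undecidability of $\HT(\Q)$~\cite{openai}, we obtain:
\begin{corollary}
For a finite set $\cK$ of linear quantifiers, the finite satisfiability
problem for $\cL^2(\cK)$ is decidable if and only if all members of
$\cK$ are periodic or all are tie-free.
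\label{cor:two}
\end{corollary}

In particular, two-variable logic with {\sf most of an odd number of}
is decidable, even together with counting modulo any fixed number. It
becomes r.e.-complete on adding {\sf at least two}. With plain {\sf
most}, it is equivalent to $\HT(\Q)$; so the appeal to~\cite{openai} in
Corollary~\ref{cor:two} is unavoidable. The same equivalence holds for
the unrelativized ``for most $x$'' mentioned in~\cite{ph08}. That
quantifier can say that $d + z$ is half the size of the domain, a
device used in~\cite{bopt}; and this statement serves as a gauge in the
proof of Lemma~\ref{lma:reduction}, provided that the intended model is
given a large domain of even size.

We end this section with some remarks on the decidable case. The
reduction of two-variable logic to the existence of graphs with
prescribed degrees follows Kopczy\'nski and Tan~\cite{kt} and Benedikt
\emph{et al.}~\cite{bkt}, and the second stage in the proof of
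Lemma~\ref{lma:system} is a switching argument of the kind used by
Ryser~\cite{ryser}. In~\cite{kt,bkt}, the resulting conditions lie in
Presburger arithmetic. Ours are quadratic, and they can be decided only
because, when ties are impossible, real solutions can be rounded. Other
decidability results for linear quantifiers keep the quantifiers and
restrict the formulas, for example by
guards~\cite{bopt,blt}; see also~\cite{blpt}. For tie-free quantifiers,
we have not closed the gap between EXPSPACE and the NEXPTIME lower
bound inherited from two-variable logic.

\section{Proportional syllogisms}
\label{sec:syllogisms}
The reduction in Lemma~\ref{lma:reduction} uses Boolean connectives
freely. In this section, we show that a very small fragment of English
is just as hard. Let $\cP^2$ consist of the sentences
\begin{equation*}
\mbox{$D$ $p$ {\sf are} $q$} \hspace{1.2cm}
\mbox{$D$ $p$ $r$ $D'$ $q$} \hspace{1.2cm}
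\mbox{$D$ $p$ {\sf are} $r${\sf -ed by} $D'$ $q$},
\end{equation*}
where $p$ and $q$ are nouns, $r$ is a transitive verb, and $D$ and $D'$
are taken from
\begin{center}
{\sf every}, \ {\sf not every}, \ {\sf some}, \ {\sf no}, \ {\sf most},\\
{\sf at most half of the}, \ {\sf at least half of the}, \
{\sf fewer than half of the}.
\end{center}
Here {\sf most} means ``more than half'', and subjects take wide scope.
The passive sentences may equally be regarded as active ones in which
the object takes wide scope. There are no numerals, relative clauses,
or negated nouns or verbs. Let $\cP^{2+}$ allow in addition the
sentences {\sf At most 1} $p$ {\sf is not a} $q$, which belong to the
numerically definite syllogistic of~\cite{ph08}. For these fragments,
the input to the finite satisfiability problem is a finite set of
sentences. We identify nouns with their extensions.

\begin{theorem}
The finite satisfiability problem for $\cP^2$ is equivalent to
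$\HT(\Q)$, and that for $\cP^{2+}$ is r.e.-complete. Both statements
hold even if there is only one verb.
\label{theo:syll}
\end{theorem}
\begin{proof}
The fragment $\cP^2$ translates into $\cL^2(\{Q\})$, where $Q$ is given
by $v_1 > v_2$. So the upper bounds follow from Lemma~\ref{lma:upper}
and from searching for a model. For the lower bounds, we encode a
simple system $\cE$. All auxiliary nouns below are new at each use.

\medskip

\noindent
{\bf First stage: } We encode sums. Write $w = p \oplus q$ for the
sentences saying that $p$ and $q$ are disjoint subsets of $w$, each
containing at least half of $w$. They hold just in case $p$ and $q$
partition $w$ into equal parts. (Complements are obtained by a similar
count in~\cite{ph08}.) Thus $w = p \oplus s$ lets us assert $|w| =
2|p|$; and together with $w' = q \oplus s$, it lets us assert $|p| = |q|$.

Next, write $w = a \sqcup b$ for sentences saying that $a$ and $b$ are
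disjoint subsets of $w$, that $w \subseteq w'$ and $w' = h \oplus h'$,
and that, with $a_0 = a$ and $b_0 = b$,
\begin{align*}
& a_{s+1} = a_s \oplus a'_s, \quad a'_s \cap h = \emptyset
  \quad (0 \leq s < 5), & & w \subseteq a_5,\\
& b_{s+1} = b_s \oplus b'_s, \quad b'_s \cap h' = \emptyset
  \quad (0 \leq s < 5), & & w \subseteq b_5.
\end{align*}
These imply $w \cap h \subseteq a$ and $w \cap h' \subseteq b$, so that
$a$ and $b$ partition $w$. Conversely, suppose that $a$ and $b$
partition $w$ and that each has at least $|w|/32$ elements. Extend $a$
and $b$ by new elements to disjoint sets $h$ and $h'$ of equal size.
Extend $w$ by other new elements to a set $a_5$ of size $32|a|$, and
divide $a_5 \setminus a$ into sets $a'_s$ of sizes $2^s|a|$. Do
likewise for $b$. All the sentences are then true. Applying this to
disjoint copies of given nouns, we can assert that one cardinality is
the sum of two others. The assertion always implies the equation, and
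can be made true whenever the equation holds with each summand at least
$1/32$ of the sum.

Since the solutions of $\cE$ need not have bounded ratios, we shift
them. Take nouns $o, o_0, \ldots, o_n$, and assert that every $o$ is an
$o_i$ but not every $o_i$ is an $o$. Put $N = |o|$, $z_i = |o_i|$ and
$u_i = z_i - N > 0$. The equations $u_i + u_j = u_k$ and $u_i u_j = u_k
u_0$ become
\begin{equation}
z_i + z_j = z_k + N, \qquad
z_i z_j + N(z_k + z_0) = z_k z_0 + N(z_i + z_j).
\label{eq:shifted}
\end{equation}
When building a model from a solution, we take $N \geq \max_i u_i$.
Equations of the first kind can then be asserted as just described.
Doubling every factor in an equation of the second kind gives
\begin{equation}
|P_1||S_1| + |P_2||S_2| = |P_3||S_3| + |P_4||S_4|,
\label{eq:bilinear}
\end{equation}
where $P_1, \ldots, P_4, S_1, \ldots, S_4$ are new nouns whose
cardinalities we assert to be the doubled factors. In the intended
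model, these are disjoint sets of new elements, with even sizes between
$2N$ and $8N$; and the two sides of~\eqref{eq:bilinear} have a common
value $E \leq 32N^2$.

\medskip

\noindent
{\bf Second stage: } We encode~\eqref{eq:bilinear}. Take further nouns
$P_0$ and $S_0$, each with $8N$ new elements in the intended model. By
repeated use of $\sqcup$, introduce nouns for the disjoint unions $P =
P_0 \cup \cdots \cup P_4$ and $S = S_0 \cup \cdots \cup S_4$, and for
the sets $P \setminus P_s$ and $S \setminus S_s$. All these sets have
intended sizes between $2N$ and $40N$, so the ratios are admissible.
Now write the following sentences, where {\sf half} abbreviates a pair
of sentences with {\sf at least half} and {\sf at most half}:
\begin{align*}
& \mbox{{\sf No} $P_s$ $r${\sf s some} $S_s$} & & (s = 1,2,3,4)\\
& \mbox{{\sf Every} $P_s$ $r${\sf s half of the} $S \setminus S_s$} & & (s = 1,2)\\
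& \mbox{{\sf Every} $P_s$ $r${\sf s half of the} $S$} & & (s = 0,3,4)\\
& \mbox{{\sf Every} $S_s$ {\sf is} $r${\sf -ed by half of the} $P \setminus P_s$} & & (s = 3,4)\\
& \mbox{{\sf Every} $S_s$ {\sf is} $r${\sf -ed by half of the} $P$} & & (s = 0,1,2).
\end{align*}
Represent $r$ on $P \times S$ by a matrix with entry $+1$ where $r$
holds and $-1$ elsewhere. The sentences say that the blocks $P_s \times
S_s$ ($s \neq 0$) are constantly $-1$; that rows in $P_s$ sum to
$-|S_s|$ for $s = 1,2$; that columns in $S_s$ sum to $-|P_s|$ for $s =
3,4$; and that all other rows and columns sum to zero. Summing the
matrix in two ways yields~\eqref{eq:bilinear}.

Conversely, with the intended sizes, we construct such a matrix. Fill
the four blocks $P_s \times S_s$ with $-1$. By Lemma~\ref{lma:cyclic},
fill $(P_3 \cup P_4) \times S_0$ so that each row in $P_s$ sums to
$|S_s|$ and the column sums differ by at most 2. These column sums are
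even and total $E$, so they lie between 0 and $4N$. Symmetrically, fill
$P_0 \times (S_1 \cup S_2)$ so that each column in $S_s$ sums to
$|P_s|$; the row sums then have the properties just listed. Fill every
other block except $P_0 \times S_0$ like a chessboard, so that it
contributes nothing to any sum. All rows outside $P_0$ and all columns
outside $S_0$ are now correct. A remaining row or column with current
sum $c$ needs $4N - c/2$ entries $+1$ in $P_0 \times S_0$. These
requirements have the same total for rows as for columns, and those for
columns differ by at most 1. So Lemma~\ref{lma:cyclic} supplies the
last block, up to a permutation of its columns. Different equations use
disjoint sets $P$ and $S$ in the intended model, and can therefore
share the verb $r$.

\medskip

The sentences we have written are thus satisfiable if and only if $\cE$
is solvable in positive integers. Adding {\sf At most 1} $o_0$ {\sf is
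not an} $o$ imposes $u_0 = 1$. Lemma~\ref{lma:simple} and (F2) complete
the proof.
\end{proof}

By a \emph{proof-system}, we mean any system whose set of derivable
arguments is recursively enumerable.
\begin{corollary}
No proof-system is sound and complete for validity over finite
structures in $\cP^{2+}$. Given the undecidability of $\HT(\Q)$, the
same is true of $\cP^2$.
\label{cor:proof}
\end{corollary}
\begin{proof}
A set of sentences has no model just in case it entails {\sf Not every}
$p$ {\sf is a} $p$. A sound and complete proof-system would therefore
make both finite satisfiability and its complement recursively
enumerable, and hence decidable. Now apply Theorem~\ref{theo:syll}.
\end{proof}

It was known that no \emph{finite} set of syllogism-like rules is
complete for the numerically definite syllogistic
(Pratt-Hartmann~\cite{ph09}), or for the syllogistic with {\sf most}
(Endrullis and Moss~\cite{em}). Those fragments are decidable, however,
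and so have complete proof-systems in the present, broader sense. The
same holds for $\cP^{2+}$ without its passive sentences, even if
arbitrary numerical determiners are added, since that fragment
translates directly into the description logic $\mathcal{ALCSCC}^{++}$,
which is in NEXPTIME~\cite{bbr}. Once proportional determiners are
present, therefore, the convention of~\cite{ph08} that the first
argument of a verb takes wide scope is what keeps the relational
syllogistic decidable.

\end{document}
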